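\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pd}{\operatorname{pd}}
\renewcommand{\mod}{\mathsf{mod}\hspace{.01in}}
\newcommand{\add}{\mathsf{add}\hspace{.01in}}
\newcommand{\Add}{\mathsf{Add}\hspace{.01in}}
\newcommand{\tilt}{\mathrm{tilt}\hspace{.01in}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\CC}{\mathcal{C}}
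\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal tilting modules and coresolving subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a finite dimensional algebra and $\YY$ a coresolving subcategory containing all $n$-th cosyzygies. We show that if $\YY$ is properly contained in $T^\bot$ for a tilting module $T$, then it is contained in $U^\bot$ for some mutation $U<T$. It follows that $\YY$ is covariantly finite if and only if ${}^\bot\YY$ is contravariantly finite, which answers a question of Iyama and Zhang. We give two applications. If the finitely generated modules of projective dimension at most $n$ form a contravariantly finite subcategory, then every module of projective dimension at most $n$ is a direct limit of them. Moreover, there are only finitely many basic tilting modules of projective dimension at most $n$ if and only if every $\YY$ as above is covariantly finite.
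\end{abstract}

\section{Introduction}

By a theorem of Auslander and Reiten \cite{AuR1}, a tilting module can be recovered from either of two subcategories, one resolving and the other coresolving. The resolving side governs the existence of minimal tilting modules \cite{HaU,IZ}. In this paper we study the coresolving side.

Let $\Lambda$ be a finite dimensional algebra and $\mod\Lambda$ the category of finitely generated right $\Lambda$-modules. For a class $\CC$ in $\mod\Lambda$, put
\begin{align*}
\CC^\bot&=\{M\in\mod\Lambda\mid\Ext^i_\Lambda(\CC,M)=0\text{ for all }i>0\},\\
{}^\bot\CC&=\{M\in\mod\Lambda\mid\Ext^i_\Lambda(M,\CC)=0\text{ for all }i>0\}.
\end{align*}
Recall that $T\in\mod\Lambda$ is \emph{tilting} if $\pd_\Lambda T<\infty$, $T\in T^\bot$, and $\Lambda$ has a finite coresolution by modules in $\add T$. The set $\tilt\Lambda$ of isomorphism classes of basic tilting modules is partially ordered: $T\ge U$ means $U\in T^\bot$, or equivalently $U^\bot\subseteq T^\bot$. For an integer $n\ge0$, let $\PP_n(\Lambda)$ consist of the modules in $\mod\Lambda$ of projective dimension at most $n$, and put $\tilt_n\Lambda=\tilt\Lambda\cap\PP_n(\Lambda)$.

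Iyama and Zhang \cite[Theorem 3.1]{IZ} proved that $\tilt_n\Lambda$ has a minimal element precisely when $\PP_n(\Lambda)$ is contravariantly finite, extending a result of Happel and Unger \cite{HaU}. They also considered the subcategory $\YY_n(\Lambda)$ of direct summands of iterated extensions of injective modules and $n$-th cosyzygies. Over a quasi $n$-Gorenstein algebra no extensions are needed \cite{AuR2}, and the minimal tilting module can be read off from the injective resolution of $\Lambda$ \cite[Corollary 3.5]{IZ}. For an arbitrary algebra, they showed that covariant finiteness of $\YY_n(\Lambda)$ implies contravariant finiteness of $\PP_n(\Lambda)$, and they left the converse open \cite[after Proposition 3.10]{IZ}. Our first result gives the converse. It also shows that a minimal tilting module is always built from cosyzygies and injective modules.

\begin{theorem}[Theorem \ref{Pn}]\label{A}
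For an algebra $\Lambda$ and an integer $n\ge0$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\tilt_n\Lambda$ has a minimal element.
\item $\PP_n(\Lambda)$ is contravariantly finite.
\item $\YY_n(\Lambda)$ is covariantly finite.
\end{enumerate}
In this case the minimal element $T$ satisfies $T^\bot=\PP_n(\Lambda)^\bot=\YY_n(\Lambda)$.
\end{theorem}

We call a coresolving subcategory \emph{$n$-coresolving} if it contains all $n$-th cosyzygies. Theorem \ref{A} comes from the following result, in which no finiteness condition is imposed on $\YY$.

\begin{theorem}[Theorems \ref{mut} and \ref{converse}]\label{B}
Let $\YY$ be an $n$-coresolving subcategory of $\mod\Lambda$.
\begin{enumerate}[\rm(1)]
\item If $T\in\tilt\Lambda$ and $\YY\subsetneq T^\bot$, then there is a mutation $U<T$ with $\YY\subseteq U^\bot$.
\item $\YY$ is covariantly finite if and only if ${}^\bot\YY$ is contravariantly finite.
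\end{enumerate}
\end{theorem}

Huisgen-Zimmermann and Smal\o{} \cite{HZS} proved the following: if the finitely generated modules of finite projective dimension form a contravariantly finite subcategory, then every module of finite projective dimension is a direct limit of them. We show that the same holds for each $n$ separately. The little finitistic dimension may be larger than $n$, or infinite.

\begin{theorem}[Theorem \ref{big}]\label{C}
Assume that $\tilt_n\Lambda$ has a minimal element $T$. Let $M$ be a $\Lambda$-module, not necessarily finitely generated, with $\pd_\Lambda M\le n$. Then $M$ has a coresolution of length at most $n$ by modules in $\Add T$, and $M$ is a direct limit of modules in $\PP_n(\Lambda)$.
\end{theorem}

Now we turn to finiteness. Demonet, Iyama and Jasso \cite{DIJ} proved that an algebra is $\tau$-tilting finite if and only if all of its torsion classes are functorially finite. The $1$-coresolving subcategories are exactly the torsion classes containing the injective modules, so the next result is an analogue of their theorem in every projective dimension.

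\begin{theorem}[Theorem \ref{finite}]\label{D}
The set $\tilt_n\Lambda$ is finite if and only if every $n$-coresolving subcategory of $\mod\Lambda$ is covariantly finite. In this case $\tilt_n\Lambda$ is a lattice.
\end{theorem}

Let us indicate the closest earlier work. Theorem \ref{B}(1) was known when $\YY$ is covariantly finite \cite{HaU,AiI}, and for $n=1$ it follows from the mutation theorem for arbitrary torsion classes in \cite{DIJ}. What is new is the case of arbitrary $\YY$ and arbitrary $n$. Our deduction of Theorem \ref{D} follows the pattern of \cite{DIJ}. Related results on silting complexes are in \cite{AiM,G}. The passage from a cotorsion pair in $\mod\Lambda$ to direct limits is due to Krause and Solberg \cite{KS} and to Angeleri H\"ugel and Trlifaj \cite{AnT}. The new ingredient in Theorem \ref{C} is the equality $\PP_n(\Lambda)^\bot=\YY_n(\Lambda)$, which can fail without contravariant finiteness (Example \ref{gap}).

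These results fall short of the central open problem on finiteness in this subject, which asks whether a $\tau$-tilting infinite algebra has infinitely many bricks of some fixed dimension (see \cite{As,MP}). We do not decide that problem.

In Section 2 we collect the facts on tilting modules that we use. Section 3 contains the proofs of Theorems \ref{A}, \ref{B} and \ref{C}, and Section 4 contains the proof of Theorem \ref{D}.

Throughout, $K$ is an arbitrary field and algebras are finite dimensional over $K$. Modules are finitely generated right modules unless we say otherwise. Subcategories of $\mod\Lambda$ are full and closed under finite direct sums and direct summands. We write $\Omega^{-i}M$ for the $i$-th cosyzygy of $M$, and $\Add T$ for the class of direct summands of arbitrary direct sums of copies of $T$.

\section{Preliminaries}

A subcategory of $\mod\Lambda$ is \emph{coresolving} if it contains the injective modules and is closed under extensions and cokernels of monomorphisms. \emph{Resolving} subcategories are defined dually.

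\begin{definition}
A coresolving subcategory is \emph{$n$-coresolving} if it contains $\Omega^{-n}M$ for every $M\in\mod\Lambda$.
\end{definition}

We will often use the isomorphisms
\begin{equation}\label{shift}
\Ext^i_\Lambda(X,\Omega^{-n}M)\simeq\Ext^{i+n}_\Lambda(X,M)\qquad(i>0).
\end{equation}
They show that ${}^\bot\YY\subseteq\PP_n(\Lambda)$ if $\YY$ is $n$-coresolving, and that $T^\bot$ is $n$-coresolving if $\pd_\Lambda T\le n$.

\begin{lemma}[{cf.\ \cite[Proposition 3.9]{IZ}}]\label{Yn}
The subcategory $\YY_n(\Lambda)$ is the smallest $n$-coresolving subcategory, and ${}^\bot\YY_n(\Lambda)=\PP_n(\Lambda)$.
\end{lemma}

\begin{proof}
The subcategory $\YY_n(\Lambda)$ is closed under extensions, and it is closed under $\Omega^{-1}$ by the horseshoe lemma. An exact sequence $0\to X\to Y\to Z\to0$ gives an exact sequence $0\to Y\to Z\oplus I\to\Omega^{-1}X\to0$, where $I$ is the injective hull of $X$. Hence $\YY_n(\Lambda)$ is coresolving. It is contained in every $n$-coresolving subcategory by definition. The last equality follows from \eqref{shift}.
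\end{proof}

We need the Auslander--Reiten correspondence in the following form.

\begin{theorem}[{\cite[Theorem 5.5]{AuR1} and its dual}]\label{AR}
\leavevmode
\begin{enumerate}[\rm(1)]
\item The map $T\mapsto T^\bot$ is a bijection from $\tilt_n\Lambda$ to the set of covariantly finite $n$-coresolving subcategories.
\item The map $T\mapsto{}^\bot(T^\bot)$ is a bijection from $\tilt_n\Lambda$ to the set of contravariantly finite resolving subcategories contained in $\PP_n(\Lambda)$.
\end{enumerate}
Moreover $({}^\bot(T^\bot))^\bot=T^\bot$, and each $Y\in T^\bot$ admits an exact sequence $0\to Y'\to T'\to Y\to0$ with $T'\in\add T$ and $Y'\in T^\bot$.
\end{theorem}

\begin{proposition}[\cite{CHU,HaU}]\label{mutation}
Let $T=X\oplus V\in\tilt\Lambda$ with $X$ indecomposable, and let $f:X\to V'$ be a minimal left $\add V$-approximation. If $f$ is injective, then $U=V\oplus\Coker f$ belongs to $\tilt\Lambda$ and $U<T$.
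\end{proposition}

We call such a $U$ a \emph{mutation} of $T$. Each $T$ has only finitely many mutations.

Let $\Db(\Lambda)$ be the bounded derived category of $\mod\Lambda$, and let $\DD^{\le j}(\Lambda)$ consist of the objects whose cohomology vanishes in degrees greater than $j$. For $T\in\tilt\Lambda$ and $B=\End_\Lambda(T)$, the functor
\[F=\mathbf{R}\Hom_\Lambda(T,-):\Db(\Lambda)\to\Db(B)\]
is a triangle equivalence with quasi-inverse $-\otimes^{\mathbf L}_BT$ \cite{CPS,Ha}. Since the quasi-inverse is a left derived functor, we have
\begin{equation}\label{amp}
F^{-1}(\DD^{\le j}(B))\subseteq\DD^{\le j}(\Lambda)\qquad\text{for all }j.
\end{equation}

\section{Minimal tilting modules and the category $\YY_n(\Lambda)$}

\subsection{Mutation towards a coresolving subcategory}

First we extend a coresolving subcategory $\YY$ to the derived category. For $W\in\Db(\Lambda)$, choose a quasi-isomorphic bounded below complex $I_W$ of finitely generated injective modules, and write $Z^i(I_W)$ for its module of $i$-cocycles. Two choices of $I_W$ differ by contractible direct summands, so $Z^i(I_W)$ is determined up to injective summands. Put
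\[\UU_\YY=\{W\in\DD^{\le0}(\Lambda)\mid Z^0(I_W)\in\YY\}.\]

\begin{lemma}\label{aisle}
Let $\YY$ be an $n$-coresolving subcategory.
\begin{enumerate}[\rm(1)]
\item $\UU_\YY\cap\mod\Lambda=\YY$.
\item $\UU_\YY$ is closed under extensions and under $[1]$.
\item $\DD^{\le-n}(\Lambda)\subseteq\UU_\YY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $W$ is a module and $I_W$ is its injective resolution, then $Z^0(I_W)\simeq W$.

(2) Represent a triangle $W'\to W\to W''\to W'[1]$ with $W',W''\in\UU_\YY$ by a degreewise split exact sequence $0\to I_{W'}\to I_W\to I_{W''}\to0$. Since $H^1(W')=0$, the sequence
\[0\to Z^0(I_{W'})\to Z^0(I_W)\to Z^0(I_{W''})\to0\]
is exact. Hence $W\in\UU_\YY$.

If $W\in\UU_\YY$, then $H^1(W)=0$ gives an exact sequence $0\to Z^0(I_W)\to I_W^0\to Z^1(I_W)\to0$. Thus $Z^1(I_W)\in\YY$, that is, $W[1]\in\UU_\YY$.

(3) This is trivial for $n=0$, as then $\YY=\mod\Lambda$. For $n>0$ and $W\in\DD^{\le-n}(\Lambda)$, the sequence
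\[0\to Z^{-n}(I_W)\to I_W^{-n}\to\cdots\to I_W^{-1}\to Z^0(I_W)\to0\]
is exact. So $Z^0(I_W)$ is the direct sum of an $n$-th cosyzygy and an injective module.
\end{proof}

For $T\in\tilt\Lambda$ and $Y\in\mod\Lambda$, let $T_Y\to Y$ be a minimal right $\add T$-approximation. The next result is the key step.

\begin{proposition}\label{key}
Let $T\in\tilt\Lambda$ and let $\YY$ be an $n$-coresolving subcategory contained in $T^\bot$. If every indecomposable direct summand of $T$ is a direct summand of $T_Y$ for some $Y\in\YY$, then $\YY=T^\bot$.
\end{proposition}

\begin{proof}
Let $B$ and $F$ be as in Section 2, and let $\UU$ be the essential image of $\UU_\YY$ under $F$. By Lemma \ref{aisle}(2), $\UU$ is closed under extensions and $[1]$.

For $Y\in\YY$, the object $FY$ is the $B$-module $\Hom_\Lambda(T,Y)$. It belongs to $\UU$ by Lemma \ref{aisle}(1), and its projective cover is $\Hom_\Lambda(T,T_Y)$. So our assumption says that every simple $B$-module is a factor module of $FY$ for some $Y\in\YY$.

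We prove $\DD^{\le-j}(B)\subseteq\UU$ for $j=n,n-1,\ldots,0$. For $j=n$ this follows from \eqref{amp} and Lemma \ref{aisle}(3). Let $0\le j<n$ and assume $\DD^{\le-j-1}(B)\subseteq\UU$. For a simple $B$-module $S$, choose an exact sequence $0\to N\to FY\to S\to0$ with $Y\in\YY$. It gives a triangle
\[FY[j]\to S[j]\to N[j+1]\to FY[j+1].\]
Here $FY[j]\in\UU$ because $j\ge0$, and $N[j+1]\in\UU$ by the induction hypothesis. Hence $S[j]\in\UU$. By induction on length, $L[j]\in\UU$ for all $L\in\mod B$. Each $W\in\DD^{\le-j}(B)$ is an extension of $H^{-j}(W)[j]$ by an object of $\DD^{\le-j-1}(B)$, and therefore $W\in\UU$. This completes the induction.

Finally, if $Z\in T^\bot$, then $FZ\in\DD^{\le0}(B)\subseteq\UU$. Thus $Z\in\UU_\YY\cap\mod\Lambda=\YY$.
\end{proof}

\begin{theorem}\label{mut}
Let $T\in\tilt\Lambda$ and let $\YY$ be an $n$-coresolving subcategory with $\YY\subsetneq T^\bot$. Then there is a mutation $U$ of $T$ such that $\YY\subseteq U^\bot$. Moreover $U\in\tilt_n\Lambda$.
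\end{theorem}

\begin{proof}
By Proposition \ref{key}, we can write $T=X\oplus V$ with $X$ indecomposable and $T_Y\in\add V$ for all $Y\in\YY$. Let $f:X\to V'$ be a minimal left $\add V$-approximation.

Any morphism $X\to Y$ with $Y\in\YY$ factors through $T_Y$, and hence through $f$. Applying this to the injective hull of $X$, we see that $f$ is injective. So $U=V\oplus\Coker f$ is a mutation of $T$ by Proposition \ref{mutation}.

Let $Y\in\YY$. Since $\Hom_\Lambda(f,Y)$ is surjective and $\Ext^1_\Lambda(V',Y)=0$, we have $\Ext^1_\Lambda(\Coker f,Y)=0$. For $i\ge1$ we have
\[\Ext^{i+1}_\Lambda(\Coker f,Y)\simeq\Ext^i_\Lambda(X,Y)=0.\]
Thus $\YY\subseteq U^\bot$, and $\pd_\Lambda U\le n$ follows from \eqref{shift}.
\end{proof}

The assumption on cosyzygies cannot be dropped. For $\Lambda=K[x]/(x^2)$, the coresolving subcategory $\add\Lambda$ is properly contained in $\Lambda^\bot$, but $\Lambda$ has no mutation.

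\begin{theorem}\label{converse}
For an $n$-coresolving subcategory $\YY$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\YY$ is covariantly finite.
\item ${}^\bot\YY$ is contravariantly finite.
\item ${}^\bot\YY\cap\tilt\Lambda$ has a minimal element.
\end{enumerate}
In this case the minimal element $T$ is unique, and $\YY=T^\bot=({}^\bot\YY)^\bot$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) This follows from Theorem \ref{AR}.

(2)$\Rightarrow$(3) The subcategory ${}^\bot\YY$ is resolving and contained in $\PP_n(\Lambda)$. So ${}^\bot\YY={}^\bot(T^\bot)$ for some $T\in\tilt_n\Lambda$ by Theorem \ref{AR}. Then $T\in{}^\bot\YY$, and every $U\in{}^\bot\YY\cap\tilt\Lambda$ satisfies $T\in U^\bot$, that is, $U\ge T$.

(3)$\Rightarrow$(1) Let $T$ be a minimal element. Then $\YY\subseteq T^\bot$. If the inclusion were proper, Theorem \ref{mut} would give $U<T$ in ${}^\bot\YY\cap\tilt\Lambda$. Hence $\YY=T^\bot$. The remaining assertions follow from Theorem \ref{AR}.
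\end{proof}

\subsection{The category $\PP_n(\Lambda)^\bot$}

We now answer the question of Iyama and Zhang. The equivalence of (1) and (2) below is theirs.

\begin{theorem}\label{Pn}
For an algebra $\Lambda$ and an integer $n\ge0$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\tilt_n\Lambda$ has a minimal element.
\item $\PP_n(\Lambda)$ is contravariantly finite.
\item $\YY_n(\Lambda)$ is covariantly finite.
\end{enumerate}
In this case the minimal element $T$ satisfies $T^\bot=\PP_n(\Lambda)^\bot=\YY_n(\Lambda)$. In particular, $T$ is a direct summand of a module that has a finite filtration whose factors are injective modules or $n$-th cosyzygies of simple modules.
\end{theorem}

\begin{proof}
By Lemma \ref{Yn}, we can apply Theorem \ref{converse} to $\YY=\YY_n(\Lambda)$. For the last assertion, note that $T\in T^\bot=\YY_n(\Lambda)$. By the horseshoe lemma, each $n$-th cosyzygy is, up to injective summands, an iterated extension of $n$-th cosyzygies of simple modules.
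\end{proof}

Consequently conditions (1)--(4) of \cite[Proposition 3.10]{IZ} are all equivalent. The equality $\PP_n(\Lambda)^\bot=\YY_n(\Lambda)$ does not hold for all algebras.

\begin{example}\label{gap}
Let $\Lambda$ have little finitistic dimension $m$ and big finitistic dimension $m+1$. Monomial algebras with this property were constructed in \cite{HZ}. Choose an infinitely generated module $M$ with $\pd_\Lambda M=m+1$, and put $Y=\Omega^{-m}(\Lambda/\rad\Lambda)$. Since $\PP_{m+1}(\Lambda)=\PP_m(\Lambda)$, we have $Y\in\PP_{m+1}(\Lambda)^\bot$. On the other hand, $\Ext^1_\Lambda(M,-)$ vanishes on $\YY_{m+1}(\Lambda)$, while
\[\Ext^1_\Lambda(M,Y)\simeq\Ext^{m+1}_\Lambda(M,\Lambda/\rad\Lambda)\neq0.\]
Thus $\YY_{m+1}(\Lambda)\neq\PP_{m+1}(\Lambda)^\bot$.
\end{example}

The introduction of \cite{IZ} also asks whether $\tilt\Lambda^{\rm op}$ has a minimum element whenever $\tilt\Lambda$ has one. We record that a classical example gives a negative answer.

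\begin{example}
Let $\Gamma$ be given by arrows $\alpha,\beta:1\to2$ and $\gamma:2\to1$ with relations $\alpha\gamma=\gamma\alpha=\gamma\beta=0$, where paths are composed from left to right. By \cite{IST}, the $\Gamma$-modules of finite projective dimension do not form a contravariantly finite subcategory. So $\tilt\Gamma$ has no minimal element by \cite{HaU}.

The elements $\gamma\in\Gamma e_1$ and $\alpha\in\Gamma e_2$ are killed by right multiplication with $\rad\Gamma$. Hence no radical morphism from a non-zero projective left $\Gamma$-module to a projective left $\Gamma$-module is injective, and every left $\Gamma$-module of finite projective dimension is projective. For $\Lambda=\Gamma^{\rm op}$ we get $\tilt\Lambda=\{\Lambda\}$, while $\tilt\Lambda^{\rm op}$ has no minimal element.
\end{example}

\subsection{Infinitely generated modules}

In this subsection modules need not be finitely generated. We use three known facts.
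\begin{enumerate}[\rm(a)]
\item A module $M$ satisfies $\pd_\Lambda M\le n$ if and only if $\Ext^{n+1}_\Lambda(M,\Lambda/\rad\Lambda)=0$. This holds because $M$ has a minimal projective resolution.
\item For $T\in\mod\Lambda$, the class $\Add T$ coincides with the class of direct summands of products of copies of $T$ \cite{KSa}.
\item Let $\CC$ be a resolving subcategory of $\mod\Lambda$. A module $M$ is a direct limit of modules in $\CC$ if and only if $\Tor_1^\Lambda(M,N)=0$ for every left module $N$ with $\Tor_1^\Lambda(\CC,N)=0$ \cite[Theorem 2.3]{AnT}.
\end{enumerate}

\begin{theorem}\label{big}
Assume that $\tilt_n\Lambda$ has a minimal element $T$. For an arbitrary $\Lambda$-module $M$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\pd_\Lambda M\le n$.
\item There is an exact sequence $0\to M\to T^0\to\cdots\to T^n\to0$ with $T^j\in\Add T$.
\item $M$ is a direct limit of modules in $\PP_n(\Lambda)$.
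\end{enumerate}
\end{theorem}

\begin{proof}
Put $\YY=T^\bot\subseteq\mod\Lambda$. By Theorem \ref{Pn}, $\YY=\YY_n(\Lambda)$. So by \eqref{shift} and (a), an arbitrary module $L$ satisfies
\begin{equation}\label{test}
\pd_\Lambda L\le n\iff\Ext^i_\Lambda(L,\YY)=0\text{ for all }i>0.
\end{equation}

(1)$\Rightarrow$(2) Let $g:M\to T^0$ be the canonical map to the product of copies of $T$ indexed by $\Hom_\Lambda(M,T)$. Then $T^0\in\Add T$ by (b). For $Y\in\YY$, take an exact sequence $0\to Y'\to T'\to Y\to0$ as in Theorem \ref{AR}. Since $\Ext^1_\Lambda(M,Y')=0$, every morphism $M\to Y$ lifts to $T'$, and hence factors through $g$.

As $\YY$ contains the injective cogenerator $\Hom_K(\Lambda,K)$, the map $g$ is injective. The long exact sequence of Ext gives $\Ext^i_\Lambda(\Coker g,\YY)=0$ for all $i>0$. So $\pd_\Lambda\Coker g\le n$ by \eqref{test}. Repeating the construction, we obtain exact sequences
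\[0\to M_j\to T^j\to M_{j+1}\to0\qquad(j\ge0)\]
with $M_0=M$, $T^j\in\Add T$ and $\pd_\Lambda M_j\le n$. By \eqref{test} and (b), $\Ext^i_\Lambda(M_{n+1},T^j)=0$ for all $i>0$ and all $j$. Hence
\[\Ext^1_\Lambda(M_{n+1},M_n)\simeq\Ext^{n+1}_\Lambda(M_{n+1},M_0)=0.\]
Therefore $M_n\in\Add T$, and (2) follows.

(2)$\Rightarrow$(3) Let $N$ be a left module with $\Tor_1^\Lambda(\PP_n(\Lambda),N)=0$. Since $\PP_n(\Lambda)$ contains $T$ and is closed under syzygies, $\Tor_i^\Lambda(\Add T,N)=0$ for all $i>0$. Dimension shifting along the sequence in (2) gives $\Tor_1^\Lambda(M,N)=0$. Now apply (c).

(3)$\Rightarrow$(1) The functor $\Tor^\Lambda_{n+1}(-,\Lambda/\rad\Lambda)$ commutes with direct limits, so it vanishes on $M$. Hence the minimal projective resolution of $M$ has length at most $n$.
\end{proof}

This contains the theorem of \cite{HZS} recalled in the introduction. Indeed, under its hypothesis the little finitistic dimension $m$ is finite \cite{AuR1}, so $\PP_n(\Lambda)=\PP_m(\Lambda)$ is contravariantly finite for every $n\ge m$, and Theorem \ref{big} applies to all these $n$.

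\section{Algebras with finitely many tilting modules}

We need mutation in the opposite direction. We regard tilting modules as silting complexes, ordered by $P\ge Q$ if $\Hom_{\Db(\Lambda)}(P,Q[i])=0$ for all $i>0$. Let $U=X\oplus V\in\tilt\Lambda$ with $X$ indecomposable. Complete a minimal right $\add V$-approximation $V'\to X$ to a triangle
\[X'\to V'\to X\to X'[1].\]
The silting complex $U'=X'\oplus V$ is called an \emph{irreducible right mutation} of $U$. By the dual of \cite[Proposition 2.36]{AiI}, if $T>U$, then $T\ge U'>U$ for some irreducible right mutation $U'$.

\begin{lemma}\label{chain}
Let $T_0>T_1>T_2>\cdots$ be an infinite sequence in $\tilt_n\Lambda$. Then $\YY=\bigcap_iT_i^\bot$ is an $n$-coresolving subcategory which is not covariantly finite.
\end{lemma}

\begin{proof}
An intersection of $n$-coresolving subcategories is $n$-coresolving. If $\YY$ is covariantly finite, then $\YY=U^\bot$ for some $U\in\tilt_n\Lambda$ by Theorem \ref{AR}, and $T_i>T_{i+1}\ge U$ for all $i$.

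Since $U$ has only finitely many irreducible right mutations, one of them, say $U'=X'\oplus V$, satisfies $T_i\ge U'>U$ for infinitely many $i$, and hence for all $i$. From $\Lambda\ge T_0\ge U'$ we get $H^1(X')=0$. So $V'\to X$ is surjective and $U'$ is a module. It follows that $U'\in\bigcap_iT_i^\bot=U^\bot$. This means $U\ge U'$, a contradiction.
\end{proof}

\begin{theorem}\label{finite}
For an algebra $\Lambda$ and an integer $n\ge0$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\tilt_n\Lambda$ is finite.
\item There is no infinite sequence of mutations $\Lambda=T_0>T_1>\cdots$ in $\tilt_n\Lambda$.
\item Every $n$-coresolving subcategory of $\mod\Lambda$ is covariantly finite.
\item There are only finitely many $n$-coresolving subcategories of $\mod\Lambda$.
\end{enumerate}
In this case $\tilt_n\Lambda$ is a lattice, and $T\mapsto T^\bot$ identifies it with the lattice of all $n$-coresolving subcategories.
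\end{theorem}

\begin{proof}
We may assume that $\Lambda$ is basic.

(4)$\Rightarrow$(1) The map $T\mapsto T^\bot$ is injective by Theorem \ref{AR}.

(1)$\Rightarrow$(2) This is clear.

(2)$\Rightarrow$(3),(4) Let $\YY$ be $n$-coresolving. Then $\YY\subseteq\Lambda^\bot=\mod\Lambda$. Starting from $\Lambda$, apply Theorem \ref{mut} for as long as the inclusion is proper. This produces a sequence of mutations in $\tilt_n\Lambda$, which stops by (2). Hence $\YY=T^\bot$ for some $T$ obtained from $\Lambda$ by finitely many mutations in $\tilt_n\Lambda$, and (3) follows.

Each tilting module has finitely many mutations. So by (2) and K\"onig's lemma, there are only finitely many such $T$, and (4) follows.

(3)$\Rightarrow$(2) This follows from Lemma \ref{chain}.

The $n$-coresolving subcategories are closed under arbitrary intersections, so they form a complete lattice. Under (3), Theorem \ref{AR} shows that $T\mapsto T^\bot$ is an isomorphism of partially ordered sets onto this lattice.
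\end{proof}

Immediately we have the following.

\begin{corollary}
If $\tilt_n\Lambda$ is finite, then the following hold for every $0\le j\le n$.
\begin{enumerate}[\rm(1)]
\item $\YY_j(\Lambda)$ is covariantly finite and equals $\PP_j(\Lambda)^\bot$.
\item Every $\Lambda$-module of projective dimension at most $j$, finitely generated or not, is a direct limit of modules in $\PP_j(\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $\tilt_j\Lambda$ is finite and non-empty, so it has a minimal element. Apply Theorems \ref{Pn} and \ref{big}.
\end{proof}

\end{document}
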